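\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\ld}{\mathtt{d}}
\newcommand{\lee}{\mathtt{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{\mu_{\max}}
\newcommand{\sm}{\setminus}

\title[The growth exponent of the M\"obius function]{The growth exponent of the M\"obius function of the permutation poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

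\begin{abstract}
We determine how fast the M\"obius function of the poset of permutations, ordered by pattern containment, can grow. The maximum of $|\mu(\sigma,\pi)|$ over all intervals with $\pi$ of length $n$ is $n^{n/4+o(n)}$, that is, $(n!)^{1/4+o(1)}$. The published bounds were exponential from below and $n!$ from above. The lower bound comes from an explicit construction. The upper bound comes from an expansion of $\mu$ over sequences of deletions, and it applies in particular to $\mu(1,\pi)$.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\sigma$ is \emph{contained} in a permutation $\pi$, written $\sigma\le\pi$, if some subsequence of $\pi$ is order-isomorphic to $\sigma$. Such a subsequence is an \emph{occurrence} of $\sigma$, and $\sigma(\pi)$ stands for the number of occurrences. For instance, $3,2,4$ is an occurrence of $213$ in $31524$. Containment is a partial order, and Wilf~\cite{wilf} asked what can be said about its M\"obius function~$\mu$.

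The first answers were a formula for layered permutations, by Sagan and Vatter~\cite{sv}, and vanishing criteria, by Steingr\'imsson and Tenner~\cite{st}. Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson~\cite{bjjs} expressed $\mu(\sigma,\pi)$ for separable $\pi$ as a signed count of occurrences, so that $|\mu(\sigma,\pi)|\le\sigma(\pi)$ in that case. They noted that this inequality fails in general, and raised several questions on the size of $\mu$. One of these asks for upper and lower bounds on the maximum of $|\mu(1,\pi)|$ over permutations of length~$n$.

Smith~\cite{smith1} then found values of $\mu(1,\pi)$ of order $n^2$. Jel\'inek, Kantor, Kyn\v{c}l and Tancer~\cite{jkkt} reached order $n^7$, and Marchant~\cite{marchant} reached $2^{\lfloor n/4\rfloor-1}$. In the other direction, Ziegler~\cite{ziegler} showed that the M\"obius function of any interval is bounded by the number of its maximal chains. As observed in~\cite{jkkt}, this gives the upper bound~$n!$.

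In this paper we close the gap for the poset as a whole. Put
\[
\mm(n)=\max\{|\mu(\sigma,\pi)|\colon \sigma\le\pi,\ |\pi|=n\}.
\]

\begin{theorem}\label{thm-main}
As $n\to\infty$, we have $\mm(n)=n^{n/4+o(n)}$.
\end{theorem}

Both halves of the proof lead to the same picture of an extremal interval. The permutation $\pi$ is taken apart in about $\sqrt n$ rounds. Its points are removed in pairs from periodic stretches of length about $\sqrt n$, and each of the $n/2$ pairs contributes a factor of about~$\sqrt n$. The contributions of single points and of longer stretches cancel.

Section~\ref{sec-defs} fixes notation. Section~\ref{sec-main} states the two bounds, draws two corollaries, and then proves the bounds, independently of each other. Section~\ref{sec-last} discusses what remains open, including whether the lower bound can be attained with $\sigma=1$.

\section{Definitions and Preliminaries}\label{sec-defs}

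We draw a permutation as a finite set of points in the plane, no two on a common horizontal or vertical line. The \emph{position} and the \emph{value} of a point in such a set are its ranks from the left and from below. An \emph{embedding} is an injection that preserves the horizontal and the vertical order. The \emph{pattern} of a set is its isomorphism type.

We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. The M\"obius function of a poset with finite intervals vanishes unless $x\le z$, and is determined by either of the identities
\[
\sum_{x\le y\le z}\mu(x,y)=[x=z]=\sum_{x\le y\le z}\mu(y,z).
\]
It is multiplicative on direct products.

For words, $u\le w$ means that $u$ is a subword of $w$, not necessarily contiguous. By a theorem of Bj\"orner~\cite{bjorner}, if no two adjacent letters of $w$ are equal, then $\mu(u,w)$ is $(-1)^{|w|-|u|}$ times the number of occurrences of $u$ in~$w$. In particular,
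\begin{equation}\label{eq-word}
\mu\bigl((\la\lb)^m,(\la\lb)^{m+j}\bigr)=\binom{2m+j}{j},
\end{equation}
because positions $p_1<\dots<p_{2m}$ form an occurrence exactly when the numbers $(p_i-i)/2$ are weakly increasing integers between $0$ and~$j$.

Constants implied by $O(\cdot)$ are absolute, unless a subscript shows a dependence.

\section{The Main Results}\label{sec-main}

Theorem~\ref{thm-main} is the conjunction of the following two statements.

\begin{proposition}[Lower Bound]\label{pro-lower}
For every $\varepsilon>0$ and all sufficiently large $n$, we have $\mm(n)\ge n^{(1/4-\varepsilon)n}$.
\end{proposition}

\begin{proposition}[Upper Bound]\label{pro-upper}
For every $\varepsilon>0$ and all sufficiently large $n$, we have $\mm(n)\le n^{(1/4+\varepsilon)n}$.
\end{proposition}

We record two consequences before turning to the proofs. The first is a special case of Proposition~\ref{pro-upper}.

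\begin{corollary}\label{cor-principal}
If $\pi$ has length $n$, then $|\mu(1,\pi)|\le (n!)^{1/4+o(1)}$.
\end{corollary}

The second follows from $1\le\sigma(\pi)\le 2^n$. It measures how badly the formula of~\cite{bjjs} fails outside the separable permutations.

\begin{corollary}
The maximum of $|\mu(\sigma,\pi)|/\sigma(\pi)$ over $\sigma\le\pi$ with $|\pi|=n$ is $n^{n/4+o(n)}$. In particular, $\mu(\sigma,\pi)$ cannot in general be written as a sum, over the occurrences of $\sigma$ in $\pi$, of weights of absolute value at most $n^{o(n)}$.
\end{corollary}

\subsection{Proof of the lower bound}

We work with words that carry a graph. Fix a finite alphabet whose symbols are divided into \emph{letters} and \emph{colours}. An entry of a word that carries a colour is a \emph{vertex}. A \emph{diagram} is a word together with a set of pairs of vertices, called \emph{links}. An embedding of diagrams is an increasing injection that preserves symbols and sends links to links. Its image, consisting of the image entries and the image links, is a \emph{subdiagram} or a \emph{copy}. Diagrams are ordered by the existence of an embedding.

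The first lemma transfers lower bounds from diagrams to permutations. It extends the encoding of words by increasing rows used by Smith~\cite{smith2}, and its last step is Rota's argument for closure operators~\cite{rota}.

\begin{lemma}\label{lem-encode}
Let $\cQ$ be a set of diagrams with a least element $\sigma$. Suppose that, inside any diagram, a nonempty union of subdiagrams from $\cQ$ is again in $\cQ$. Let $\lambda\in\cQ$ have $v$ vertices, and $s$ letters and links in total. Then
\[
|\mu_\cQ(\sigma,\lambda)|\le 2^n\mm(n)\qquad\text{for every } n\ge s+C(v+1),
\]
where $C$ depends only on the alphabet.
\end{lemma}

\begin{proof}
Take a grid with two columns, one row for each symbol, and an extra top row. Call two points forming the pattern $21$ a \emph{bracket}. A letter is drawn as a point in the left cell of its row. A vertex $x$ is drawn as three objects:
\begin{itemize}
\item a bracket $B_x$ in the left cell of the row of its colour;
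\item a bracket $B'_x$ in the top right cell;
\item a point lying vertically inside $B_x$ and horizontally inside $B'_x$.
\end{itemize}
Within each column and each row, the objects of different entries follow the order of the word. A link $x<y$ is drawn as a point lying horizontally inside $B_x$ and vertically inside $B'_y$. Links inside the same bracket are ordered by their other ends.

The brackets are the only occurrences of $21$ in their cells. Hence the cell-preserving embeddings between such drawings correspond exactly to the embeddings between diagrams. Decreasing sequences in the drawing of $\lambda$ have length at most $d$, where $d$ is $v$ plus twice the number of cells.

We now replace the grid by a \emph{frame} of tiny decreasing sequences, called \emph{markers}. Two markers are put below and to the left of the grid, in the relative position $21$. One further marker is put on each inner grid line, to the left of these two if the line is horizontal and below them if it is vertical. Every marker is then separated from the drawing, horizontally or vertically, by another marker. If there are $q$ markers, give each more than $(2q+1)d$ points, with lengths chosen so that the resulting permutation $\hat\lambda$ has length~$n$.

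The frame occurs only once in $\hat\lambda$. Indeed, an embedding of the frame sends at most $d$ points of each marker into the drawing. So it displaces each of the other points by at most $qd$ places within the frame, and some point of every marker stays in its own marker. By the separation property, no point is then sent into the drawing.

Encode every $\kappa\le\lambda$ as $\hat\kappa$, using the same frame. We have shown that the occurrences of $\hat\kappa$ in $\hat\lambda$ correspond to the copies of $\kappa$ in $\lambda$. For $\rho\in[\hat\sigma,\hat\lambda]$, regarded as a subset of $\hat\lambda$, let $\rho^\circ\in\cQ$ be the union of all subdiagrams from $\cQ$ whose points lie in $\rho$. For $\kappa\in\cQ$ with $\kappa\le\lambda$, we have $\hat\kappa\le\rho$ if and only if $\kappa\le\rho^\circ$. Therefore the sum of $\mu_\cQ(\sigma,\kappa)$ over those $\kappa$ with $\hat\kappa\le\rho$ is $[\rho^\circ=\sigma]$. M\"obius inversion gives
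\[
\mu_\cQ(\sigma,\lambda)=\sum_{\rho\colon\rho^\circ=\sigma}\mu(\rho,\hat\lambda),
\]
and this sum has at most $2^n$ terms.
\end{proof}

We shall build diagrams $\pi_0,\dots,\pi_k$, each a concatenation of blocks, with one block more at each stage. A diagram with one block fewer than $\pi_t$ can be aligned with either end of $\pi_t$. It can also switch between the two alignments, but only where a certain subword test succeeds. We arrange that only the diagrams failing every test contribute to our sums.

Fix integers $L\ge2$ and $K\ge1$, and put
\[
k=LK,\qquad N=Lk,\qquad j=L^4,\qquad m_l(t)=j\min\bigl(K,\max(0,t-(l-1)K)\bigr).
\]
The letters are $\la,\lb,\lc,\ld,\lee$. A \emph{block} depends on two integers $x,y\ge0$ and on words $w_1,\dots,w_L$ over $\{\la,\lb\}$, called its \emph{regions}. Its letters form the following \emph{slots}, in this order:
\begin{align*}
P_g&=g^{jK+1}\lc^x\ld^y &&(g=\la,\lb),\\
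R_l&=w_l\,\lee^{N+lK+2} &&(l=1,\dots,L),\\
U_1&=\bigl(\ld\lc(\la\lb)^j\bigr)^K(\ld\lc)^N,\\
U_l&=(\ld\lc)^K &&(l=2,\dots,L),\\
T_1&=\bigl((\lb^3\la^3)^j\lee\bigr)^K\lee^x,\\
T_2&=\lee^y.
\end{align*}
There are $3L$ \emph{tests}. Each consists of a slot, its \emph{probe}, and a sequence of consecutive later slots, its \emph{range}:
\begin{itemize}
\item the \emph{cap} $(g,l)$ has probe $P_g$ and range $R_l\cdots R_LU_1\cdots U_l$;
\item the \emph{filter} $l$ has probe $R_l$ and range $T_1T_2$.
\end{itemize}

The vertices of a block are inserted as follows. Each probe $P$ is enclosed between two \emph{ends}, of colours $P^-$ and $P^+$. For each test with probe $P$, we put a \emph{target} of colour $P^-$ just before its range and a target of colour $P^+$ just after it, outside the ends of all probes. Next, each probe with its ends, each other slot, and each target is enclosed between two \emph{anchors} of its own. Finally, the block begins with an additional anchor $\alpha$ and finishes with an additional anchor $\omega$. Every anchor has a colour that is used only once in the block. All blocks use the same colours.

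For $0\le t\le k$, the word of $\pi_t$ consists of blocks $1,\dots,N+t$. Block $i$ has $x=\min(N-1,N+t-i)$, and its other parameters are
\[
\begin{array}{c|ccc}
 & i\le k & k<i\le N & i>N\\ \hline
y & 0 & i & N\\
w_l & \text{empty} & (\la\lb)^{m_l(t)} & (\la\lb)^{jK}
\end{array}
\]
The blocks with $k<i\le N$ are \emph{active}. They satisfy $x+y=N+t$. The links of $\pi_t$ join:
\begin{enumerate}
\item any two consecutive vertices;
\item the two targets of a test in the same block;
\item for each probe $P$: the anchor preceding $P$ to every later target of colour $P^-$; each target of colour $P^+$ to every later copy of the anchor following $P$; and each target of colour $P^-$ to every target of colour $P^+$ in a later block;
\item the anchor $\alpha_i$ of block $i$ to the anchor $\omega_{i'}$ of block $i'$, whenever $i'-i\ge N-1$.
\end{enumerate}

Call a link from a vertex $\alpha$ to a later vertex $\omega$ a \emph{ruler}. Let $\sigma=\pi_0$, which has exactly one ruler. Let $\cQ$ be the set of diagrams that contain $\sigma$ and in which every ruler lies in a copy of~$\sigma$. Then $\cQ$ satisfies the hypothesis of Lemma~\ref{lem-encode}. Write $f=\mu_\cQ(\sigma,\cdot)$. Deleting from a diagram $\tau$ the rulers that lie in no copy of $\sigma$ does not change which members of $\cQ$ it contains. Hence
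\begin{equation}\label{eq-zero}
\sum_{\lambda\in\cQ}f(\lambda)[\lambda\le\tau]=0\qquad\text{whenever $\tau$ has more vertices than $\sigma$.}
\end{equation}

Call $\lambda\in\cQ$ \emph{regular of order $h$} if it has the vertices of $\pi_h$, has letters only in the places of slots, and has a subset of the links of $\pi_h$ that includes $\alpha_1\omega_N$ and $\alpha_{h+1}\omega_{N+h}$. Its first $N$ blocks then contain a copy of $\sigma$, and so do its last $N$ blocks. In particular it has all links of type~(1). Write $\lambda[i]$ for the tuple of slots of block $i$, and order such tuples componentwise.

Let $\cF_h$ be the set of regular diagrams of order $h$ that satisfy $\lambda[i]\le\pi_h[i]$ for all $i$ and have the same regions as $\pi_h$ in the active blocks. Put $F_h=\sum_{\lambda\in\cF_h}f(\lambda)$. Since $\cF_0=\{\sigma\}$, we have $F_0=1$.

\begin{lemma}\label{lem-rec}
Let $1\le t\le k$, and let $\theta$ be the remainder of $t-1$ modulo $K$. Then
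\[
F_t=\binom{2j\theta+j}{j}^{N-k}F_{t-1}.
\]
\end{lemma}

As in~\cite{jkkt}, we take a linear combination of the identities~\eqref{eq-zero} in which most diagrams receive coefficient zero. Fix $t$, and let $w^h$ be the tuple of all regions of the active blocks of $\pi_h$. For $w\le w^t$, let $\tau_w$ be $\pi_t$ with these regions replaced by~$w$. Call the rulers $\rho_0=\alpha_1\omega_N$ and $\rho_1=\alpha_{t+1}\omega_{N+t}$ the \emph{tags}, and define
\[
\Delta(\lambda,w)=[\lambda\le\tau_w]-[\lambda\le\tau_w-\rho_0]-[\lambda\le\tau_w-\rho_1]+[\lambda\le\tau_w-\rho_0-\rho_1].
\]
This vanishes if some tag is used by no embedding of $\lambda$ into $\tau_w$. It also vanishes if some embedding uses neither tag. We determine $\Delta$ in four claims.

\begin{claim}\label{cla-tests}
Take the ranges from an active block of $\tau_w$ with regions $w_1,\dots,w_L$. Take as probes the words $g^{jK+1}\lc^x\ld^y$ and $u_l\lee^{N+lK+2}$, where $u_l\le w_l$. Say that a test \emph{succeeds} if its probe is a subword of its range.
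\begin{enumerate}
\item If $x+y=N+t-1$, then all tests fail if and only if $u_l=w_l=(\la\lb)^{m_l(t-1)}$ for all~$l$.
\item If $x+y=N+t-2$ and $t\ge2$, then some test succeeds.
\end{enumerate}
\end{claim}

\begin{proof}
Put $\theta_l=t-1-(l-1)K$, and write $x+y=N+t-1-\delta$. Match each probe greedily from the right. The suffix $\lc^x\ld^y$ consumes $x+y$ factors $\ld\lc$. So the cap $(g,l)$ succeeds exactly when $\theta_l-\delta\le K$ and $w_l\cdots w_L$ has more than $j\max(\theta_l-\delta,0)$ letters~$g$. The probe of filter $l$ has $K-\theta_l+1$ letters $\lee$ beyond the last $N+t$. So this filter succeeds exactly when $\theta_l\ge1$ and $u_l\le(\lb^3\la^3)^{m_l(t-1)}$.

For $m\ge1$, the only word over $\{\la,\lb\}$ of length at most $2m$ that is not a subword of $(\lb^3\la^3)^m$ is $(\la\lb)^m$. To see this, match greedily from the left. A maximal run of $p$ equal letters consumes $2\lceil p/3\rceil-1\le p$ triples, with equality only for $p=1$. One more triple is lost if the word begins with~$\la$.

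Let $h$ be the least index with $\theta_h\le K$. Suppose that $\delta=0$ and all tests fail. The caps give $|w_h\cdots w_L|\le2m_h(t-1)$, and for $l<h$ we have $|w_l|\le2jK=2m_l(t-1)$. If $t=1$, all regions are therefore empty. Otherwise the filters force $u_l=(\la\lb)^{m_l(t-1)}$ for $l\le h$, and the bounds on the lengths give the remaining equalities. The converse is immediate from the two criteria.

If $\delta=1$, $t\ge2$ and filter $h$ fails, then $|w_h|\ge|u_h|\ge2j\theta_h$. So one of the two caps with index $h$ succeeds.
\end{proof}

\begin{claim}\label{cla-regular}
If $\lambda\in\cQ$ and $\Delta(\lambda,w)\neq0$, then $\lambda$ is regular of some order $h\le t$. Moreover, $\lambda[i]\le\tau_w[i]$ for $i\le N$, and $\lambda[i]\le\tau_w[i+t-h]$ for $i>h$.
\end{claim}

\begin{proof}
Let $\varphi_0$ and $\varphi_1$ be embeddings that use $\rho_0$ and $\rho_1$, respectively. The ruler sent to $\rho_0$ lies in a copy of $\sigma$. By counting, $\varphi_0$ maps the vertices of this copy onto all the vertices of the first $N$ blocks. They are therefore an initial segment of the vertices of $\lambda$. In the same way, a final segment forms the vertices of a copy of $\sigma$, and $\varphi_1$ maps it onto the last $N$ blocks. The two segments overlap, because $t<N$. So $\lambda$ has the vertices of $\pi_h$ for some $h\le t$, and the statements about letters follow.

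A link of $\lambda$ inside one of the two segments is a link of $\pi_h$. Any other link passes over a whole block, so both embeddings send it to links of type (3) or~(4). By $\varphi_0$ its left vertex is not an end of a probe, and by $\varphi_1$ neither is its right vertex. Its colours then show that it is a link of type~(3), or else a ruler. A ruler of $\lambda$ lies in a copy of $\sigma$, so it is of type~(4).
\end{proof}

Let $h<t$. A block $i$ of $\pi_h$ and a test with probe $P$ define a \emph{jump}, which is the following map from the vertices of $\pi_h$ to those of $\pi_t$. The two ends of $P$ in block $i$ go to the targets of the test in block $i$. All earlier vertices stay in place, and all later vertices advance by $t-h$ blocks.

A jump is increasing and preserves colours. It also preserves links. The three links at the ends of $P$ go to links of types (3), (2) and~(3). A link passing over $P$ goes to a link of type (3) or~(4), and the other links are fixed or translated. If $h<i\le N$, then every ruler passes over $P$ and is lengthened, so the jump uses neither tag.

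\begin{claim}\label{cla-far}
If $\lambda$ is regular of order $h\le t-2$, then $\Delta(\lambda,w)=0$.
\end{claim}

\begin{proof}
Suppose not. By Claim~\ref{cla-regular}, $\lambda[N]$ lies below both $\tau_w[N]$ and $\tau_w[N+t-h]$. So its slots $P_g$ are subwords of $g^{jK+1}\lc^{t-2}\ld^N$. By Claim~\ref{cla-tests}, some test succeeds in block~$N$. The corresponding jump extends to the letters, again by Claim~\ref{cla-regular}, and gives an embedding that uses neither tag. This is a contradiction.
\end{proof}

\begin{claim}\label{cla-near}
If $\lambda$ is regular of order $t-1$, then $\Delta(\lambda,w)=-[\lambda\in\cF_{t-1}]\,[w=w^{t-1}]$.
\end{claim}

\begin{proof}
We first show that an embedding of $\lambda$ into $\tau_w$ acts on the vertices as the identity, as the shift by one block, or as a jump. By its colour, each anchor is either fixed or shifted by one block, and the fixed anchors precede the shifted ones. Suppose that a fixed anchor is followed by a shifted one, with no anchor between them.

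These two anchors are joined by a path of links of type~(1). They cannot be consecutive vertices, since their images are not linked. They cannot enclose a target, since such anchors have only links of type~(1). So they enclose a probe. Ends of probes also have only links of type~(1), so if either end were mapped to an end, all four vertices would move together. Thus both ends go to targets. These targets lie in one block and are linked, so they belong to one test, and the map is a jump.

The identity and the jumps in blocks $i>N$ use $\rho_0$ but not $\rho_1$. The shift and the jumps in blocks $i<t$ use $\rho_1$ but not $\rho_0$. Hence $\Delta(\lambda,w)=-1$ if embeddings of both kinds exist and no jump in a block $t\le i\le N$ extends to an embedding. Otherwise $\Delta(\lambda,w)=0$.

We have $\tau_w[1]=\dots=\tau_w[t]$, and $\tau_w[i]\ge\tau_w[i+1]$ for $i>N$. It follows that embeddings of both kinds exist if and only if
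\begin{equation}\label{eq-both}
\lambda[i]\le\tau_w[i]\quad\text{and}\quad\lambda[i]\le\tau_w[i+1]\qquad\text{for all } i.
\end{equation}
Given~\eqref{eq-both}, a jump extends to an embedding exactly when its probe in $\lambda$ is a subword of its range in $\tau_w$.

This never happens in a block $i\le k$. There the probes of $\lambda$ contain those of $\sigma$, while the range of a cap has only $jK$ letters $g$ and the range of a filter has only $K+N-1$ letters~$\lee$.

In an active block $i$, the upper bounds~\eqref{eq-both} and the two copies of $\sigma$ in $\lambda$ show that the probes are as in Claim~\ref{cla-tests}, with $x=N+t-1-i$ and $y=i$. So all tests fail exactly when $w$ and the active regions of $\lambda$ both equal $w^{t-1}$. For $w=w^{t-1}$, a comparison of slots shows that~\eqref{eq-both} is equivalent to $\lambda[i]\le\pi_{t-1}[i]$ for all~$i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-rec}]
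By~\eqref{eq-zero},
\[
\sum_{\lambda\in\cQ}f(\lambda)\sum_{w\le w^t}\mu(w,w^t)\,\Delta(\lambda,w)=0,
\]
where $\mu(w,w^t)$ is taken in the product of subword orders. If $\lambda$ is regular of order $t$, then $\Delta(\lambda,w)=[\lambda\le\tau_w]$, so the inner sum is $[\lambda\in\cF_t]$. Claims~\ref{cla-regular}, \ref{cla-far} and~\ref{cla-near} account for all other $\lambda$, and we obtain $F_t=\mu(w^{t-1},w^t)F_{t-1}$. In each of the $N-k$ active blocks exactly one region changes, from $(\la\lb)^{j\theta}$ to $(\la\lb)^{j\theta+j}$. Now apply~\eqref{eq-word}.
\end{proof}

We can now prove Proposition~\ref{pro-lower}. Since $\binom{2j\theta+j}{j}\ge(\theta+1)^j$, Lemma~\ref{lem-rec} gives
\[
F_k\ge (K!)^{jL(N-k)}=(K!)^{(1-1/L)L^7K}.
\]
Each of the $N+k$ blocks of $\pi_k$ has at most $2jKL$ letters in its regions, $O(jK)$ other letters, and $O(L)$ vertices. There are $O(L^2N^2)=O(jKN)$ links. So Lemma~\ref{lem-encode} applies to every member of $\cF_k$ once $n$ exceeds a bound of the form
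\[
2L^7K^2\bigl(1+O(1/L)\bigr)+O_L(K).
\]
For such $n$ we also have $|\cF_k|\le2^n$, and hence $\mm(n)\ge4^{-n}F_k$.

Keep $L$ fixed and, for large $n$, take $K$ as large as this bound permits. Then $L^7K^2\ge(1-O(1/L))\,n/2$ and $\log K=\frac12\log n-O_L(1)$. Therefore
\[
\log\mm(n)\ge\bigl(\tfrac14-O(1/L)\bigr)\,n\log n-O_L(n).
\]
As $L$ is arbitrary, Proposition~\ref{pro-lower} follows.

\subsection{Proof of the upper bound}

Fix $\sigma\le\pi$, and draw the $n$ points of $\pi$ with coordinates in $\{1,\dots,n\}$. We first bound $|\mu(\sigma,\pi)|$ by the number of certain sequences of deletions, in which each deletion is tied to the previous one. This step is modelled on the chains of Anick~\cite{anick} and the critical chains of Babson and Hersh~\cite{bh}, although we use none of their results. We then count the sequences.

Let $M\subseteq\tau\subseteq\pi$, and let $\varphi\colon\tau\sm M\to\tau$ be an embedding. Every point of $\tau$ that is not fixed lies on a unique maximal sequence $u,\varphi(u),\varphi^2(u),\dots$, its \emph{orbit}. An orbit is monotone in both coordinates and ends in $M$. It may consist of a single point of~$M$.

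For each moved point $u$, take the open vertical band that contains $u$ and $\varphi(u)$ and reaches $1/3$ beyond them. The components of the union of these bands are the \emph{vertical strips} of $\varphi$. \emph{Horizontal strips} are defined in the same way. Since $\varphi$ preserves order, a strip contains no fixed point, and all its moved points cross it in the same direction.

Join a vertical and a horizontal strip if they share a moved point, and call $\varphi$ \emph{connected} if the resulting graph is connected. We may always keep $\varphi$ on the strips of one component and fix all points of $\tau$ outside them. The result is again an embedding.

A \emph{move} of $\tau$ is a pair $(M,p)$ such that some embedding $\tau\sm M\to\tau$ moves $p$ to the right, while no point to the left of $p$ moves to the left. For each move in which $M$ is inclusion-minimal for its $p$, fix one connected embedding of this kind and call it a \emph{rule}. By minimality, $M$ lies in the strips of the rule.

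The \emph{head} $I$ of the rule is the set of points of $\tau$ in the vertical strip of $p$. It contains a point of $M$, and $(M,p')$ is a move for every $p'\in I\sm M$. The rule \emph{fires} at a set $B$ if $M\subseteq B$ and $I\not\subseteq B$.

\begin{definition}
A \emph{history} is a sequence $A_1,\dots,A_k$ of disjoint nonempty subsets of $\pi$ with the two properties below. Here $S_t=\pi\sm(A_1\cup\dots\cup A_t)$ and $A_{k+1}=\emptyset$.
\begin{itemize}
\item[(H1)] If $(M,p)$ is a move of $S_{t-1}$ with $M\subseteq A_t$, then $p\in A_t\cup A_{t+1}$.
\item[(H2)] If $t\ge2$ and $x\in A_t$, then there is a rule of $S_{t-2}$ whose strips meet $A_{t-1}$, such that $M\subseteq A_{t-1}\cup A_t$, and either $x\in M$ or $x\in I\subseteq A_{t-1}\cup A_t$.
\end{itemize}
For $t\ge2$ we put $r_t=|A_{t-1}|+|A_t|+|A_{t+1}|$, so that $\sum r_t\le3n$.
\end{definition}

\begin{lemma}\label{lem-expand}
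The value $|\mu(\sigma,\pi)|$ is at most $2^n$ times the number of histories.
\end{lemma}

\begin{proof}
Let $\chi_\tau(B)$ be $1$ if $\tau\sm B$ is the lexicographically last occurrence of its pattern in $\tau$, and $0$ otherwise. We have $\chi_\tau(B)=0$ exactly when some move $(M,p)$ has $M\subseteq B$ and $p\notin B$, that is, when some rule fires at~$B$.

For disjoint $A,B\subseteq\tau$, let $\kappa_{\tau,A}(B)$ be $0$ if some rule of $\tau$ whose strips meet $A$ fires at $A\cup B$, and $1$ otherwise. Then
\begin{equation}\label{eq-chi}
\chi_\tau(A\cup B)=\chi_{\tau\sm A}(B)\,\kappa_{\tau,A}(B).
\end{equation}
Indeed, if the left side is $1$, then so are both factors. Conversely, if a rule whose strips avoid $A$ fires at $A\cup B$, then it restricts to $\tau\sm A$ and shows that $\chi_{\tau\sm A}(B)=0$.

Write $\kappa_{\tau,A}(B)=\sum_{A'\subseteq B}g_{\tau,A}(A')$. By inclusion and exclusion, $|g_{\tau,A}(A')|\le2^{|A'|}$. Define
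\[
\Phi(\tau,A)=\sum_{B\subseteq\tau\sm A}\chi_\tau(A\cup B)\,\mu\bigl(\sigma,\tau\sm(A\cup B)\bigr).
\]
Each pattern of $\tau$ is counted once in $\Phi(\tau,\emptyset)$, so $\Phi(\tau,\emptyset)=[\tau\cong\sigma]$. By inclusion and exclusion and by~\eqref{eq-chi}, respectively,
\[
\mu(\sigma,\pi)=\sum_{A\subseteq\pi}(-1)^{|A|}\Phi(\pi,A),\qquad
\Phi(\tau,A)=\sum_{A'\subseteq\tau\sm A}g_{\tau,A}(A')\,\Phi(\tau\sm A,A').
\]
Iterating until the empty set is chosen, we get
\[
\mu(\sigma,\pi)=\sum_{A_1,\dots,A_k}(-1)^{|A_1|}\,[S_k\cong\sigma]\prod_{t=1}^k g_{S_{t-1},A_t}(A_{t+1}).
\]
Every term has absolute value at most $2^n$. It remains to see that the nonzero terms come from histories.

Suppose that $g_{\tau,A}(A')\ne0$. Then $\kappa_{\tau,A}(B)=1$ for some $B\subseteq A'$. A move $(M,p)$ with $M\subseteq A$ contains a minimal one, whose rule meets $A$. This rule does not fire at $A\cup B$, so $p\in A\cup B$. This gives (H1).

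Also, for each $x\in A'$ there is a set $B\subseteq A'\sm\{x\}$ with $\kappa_{\tau,A}(B)\ne\kappa_{\tau,A}(B\cup\{x\})$. So some rule meeting $A$ fires at exactly one of $A\cup B$ and $A\cup B\cup\{x\}$. This gives (H2).
\end{proof}

We next show that a small step of a history cannot delete a point from the middle of a long periodic stretch.

\begin{definition}
A \emph{track of radius $F$} in $\tau$ is a family of distinct points $z(l,i)$ of $\tau$, where $-F\le i\le F$ and $l$ runs over a nonempty set of \emph{lanes}. The lanes are partitioned into \emph{$x$-classes} and also into \emph{$y$-classes}, subject to the following conditions.
\begin{itemize}
\item For each $x$-class $c$, the points $z(l,0)$ with $l\in c$ have consecutive positions in $\tau$. There is a sign $\epsilon_c$ such that the position of $z(l,i)$ is that of $z(l,0)$ plus $\epsilon_c|c|i$.
\item The same holds for $y$-classes and values.
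\item Any two lanes are joined by a sequence of lanes in which consecutive ones share a class.
\end{itemize}
The points $z(l,i)$ with a given $i$ form \emph{slice} $i$. The \emph{shift by $a$} sends $z(l,i)$ to $z(l,i+a)$.
\end{definition}

Thus the points of each class fill an interval of positions or of values, slice after slice.

\begin{lemma}\label{lem-track}
In a history, let $t\ge2$. Suppose that $x\in A_t$ lies in slice $0$ of a track of radius $F$ in $S_{t-2}$ that is disjoint from $A_{t-1}$. Then $F<10r_t$.
\end{lemma}

\begin{proof}
Write $r=r_t$ and suppose that $F\ge10r$.

We first pass to the smallest period. Extend the track periodically in both directions. A \emph{symmetry} is a map of the extended track to itself that acts on every class as a translation. A symmetry with a fixed point is the identity, because the lanes are connected. So the symmetries form an infinite cyclic group, and the shift by $1$ equals $\psi^h$ for a generator $\psi$ and some $h\ge1$. The points of slice $0$ whose preimage under $\psi$ lies in slice $-1$ are the first $|c|/h$ points of that slice in every class $c$. Taking their translates under $\psi$ as new slices, we may assume that every symmetry is a shift. Reversing the indices if necessary, we may also assume that the leftmost $x$-class has sign $+1$.

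Let $\varphi$ be the rule given by (H2) for $x$, with move $(M,p)$. Then $|M|\le r$, and $M$ meets a slice $i$ with $|i|\le r$. The map $\varphi$ changes positions and values by at most $r$.

Among the slices with $|i|\le5r$, at most $r$ meet $M$. For at most $2r$ others, the image of some class of the slice is interrupted by a point outside the image of $\varphi$. On each remaining slice, $\varphi$ translates every class, so it extends periodically to a symmetry and is a shift. Choose such slices $i_-$ and $i_+$ with $-5r\le i_-<-r$ and $r<i_+\le5r$. Let $\varphi$ shift them by $a$ and by $b$, respectively. Let $U$ be the union of the slices strictly between them.

\emph{Case $a\le b$.} Choose $c\in\{a,b\}$, nonzero if possible. Let $\varphi'$ be the shift by $c$ on $U$, and let it agree with $\varphi$ elsewhere. It sends $U$ strictly between slices $i_-+a$ and $i_++b$, so it is an embedding. It is defined outside $M\sm U$, which is a proper subset of~$M$.

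Suppose that $u\in U$ is equal to $p$ or lies to its left. In the $x$-class of $u$, the left one of the slices $i_\pm$ is not moved to the left by $\varphi$. Since $a\le b$, neither is the right one. So $\varphi'$ does not move $u$ to the left, and moves it to the right if $c\ne0$.

Hence $(M\sm U,p)$ is a move, contrary to minimality, unless $p\in U$ and $a=b=0$. In that situation both slices $i_\pm$ are fixed, so a strip meeting $U$ contains no other points of $S_{t-2}$. As $\varphi$ is connected, its strips then avoid $A_{t-1}$, contrary to (H2).

\emph{Case $a>b$.} The track is also a track in $S_{t-1}$, and $M\cap U\subseteq A_t$. Define a map on $S_{t-1}\sm(M\cap U)$ as follows. On $U\sm M$ it is $\varphi$ followed by the shift by $-b$. On the slices $i_--r,\dots,i_-$ it is the shift by $a-b$. Elsewhere it is the identity. The image of $U\sm M$ lies strictly between slices $i_-+a-b$ and $i_+$, so this map is an embedding into $S_{t-1}$.

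It shows that $(M\cap U,p')$ is a move for every point $p'$ of the leftmost $x$-class in the slices $i_--r,\dots,i_-$. There are more than $r$ such points, and by (H1) they all lie in $A_t\cup A_{t+1}$. This is impossible.
\end{proof}

The next lemma says that tracks are essentially the only source of many occurrences of a pattern. From now on, fix an integer $D\ge2$, let $n$ be large in terms of $D$, and put
\[
Q=\lceil n^{1/D^4}\rceil,\qquad J=D^4+1.
\]

Let $Y$ be a permutation cut into columns and rows by lines that avoid its points. Let $N\subseteq Y$ and $3\le j\le J$. A set $C\subseteq N$ with $1\le|C|\le D$ is \emph{$j$-free} if each of its points lies in slice $0$ of a track in $Y$ such that:
\begin{itemize}
\item the track has radius $Q^{j-2}$ and has $|C|$ lanes;
\item each $x$-class lies in one column, and each $y$-class lies in one row;
\item the track contains no point of $N\sm C$.
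\end{itemize}
Let $\nu_j(N)$ be the largest number of pairwise disjoint $j$-free subsets of~$N$.

\begin{lemma}\label{lem-count}
Suppose that $|Y|\le n$ and that there are $q$ lines. The number of sets $N\subseteq Y$ of size $r$ such that $Y\sm N$ has a prescribed pattern and $\sum_j\nu_j(N)\le h$ is at most
\[
2^{O_D(r+q)}\,n^{O(r/D)}\,Q^h.
\]
\end{lemma}

\begin{proof}
We reveal $N$ gradually and count the choices. A \emph{candidate} is a set whose complement has the prescribed pattern and which agrees with everything revealed so far. Coordinates are positions and values in~$Y$.

First reveal at most $2r/D$ further lines, so that each column and each row has at most $D$ points of $N$, and reveal these numbers of points. The isomorphism between the complements of two candidates now preserves columns and rows. So all candidates have the same number of points in each cell, and there are $2^{O_D(r)}$ choices for the orders of these points within the columns and rows. Reveal these orders, and label the points $a_1,\dots,a_r$ from the left.

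For each two points in a common column, reveal $\lfloor\log_Q d\rfloor$, where $d$ is their horizontal distance. Do the same for rows and vertical distances.

We now run through stages $j=J,J-1,\dots,3$. At the start of stage $j$ we know $\lfloor\xi/Q^j\rfloor$ for each coordinate $\xi$ of each $a_i$, and during the stage we determine $\lfloor\xi/Q^{j-1}\rfloor$. After the last stage at most $Q^{4r}=n^{O(r/D)}$ choices remain.

Consider stage $j$, and put $w=Q^{j-2}$. A distance $d$ as above is \emph{short} if $d<w$, \emph{long} if $d\ge Q^{j+1}$, and \emph{medium} otherwise. A label is \emph{bad} if a medium distance occurs in its column or in its row, and \emph{good} otherwise. Each label is bad at no more than $3D^2$ stages. For a bad label we allow all $Q^2$ choices.

In a column or row without medium distances, the labels fall into \emph{clusters}, with short distances inside clusters and long distances between them. Join two good labels if they share a cluster. Call a component of this graph \emph{small} if it has at most $D$ labels and shares no cluster with a bad label.

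Fix a reference candidate $N^0$, with points $a_i^0$, that depends only on the data known at the start of the stage. The orbits of the isomorphism $Y\sm N\to Y\sm N^0$ lead from $N^0$ to $N$. Let $m_i$ be the number of steps in the orbit starting at $a_i^0$. For a cluster of size $s$, let $\xi$ be the relevant coordinate. We claim that there is a sign $\epsilon$ such that
\begin{equation}\label{eq-disp}
\xi(a_i)-\xi(a_i^0)=\epsilon s m_i+O(Dw)\qquad\text{for all $i$ in the cluster.}
\end{equation}

To prove this, note that the cluster occupies an interval of length less than $w$ in $N$, and another such interval in $N^0$. The smallest interval containing both has length at most $2Q^j$, and these enclosing intervals are disjoint for different clusters. The isomorphism maps each of them into itself. If the two short intervals meet, then $m_i\le2w$ and~\eqref{eq-disp} is clear. Otherwise the isomorphism is a translation by $s$ in the space between them, and each orbit crosses this space. This proves~\eqref{eq-disp}.

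In particular, $m_i-m_{i'}=O(Dw)$ for labels in a common cluster. Reveal the signs of all clusters. In each component, reveal $\lfloor m_i/Q^{j-1}\rfloor$ for its least label; call this number the \emph{parameter} of the component. It has $O(Q)$ possible values. By~\eqref{eq-disp}, the stage is then completed with $O_D(1)$ choices for each good label.

The number of components that are not small is at most $r/D$ plus $2D$ times the number of bad labels. Over all stages, their parameters and the bad labels therefore cost a factor
\[
2^{O_D(r)}Q^{Jr/D+O(D^3r)}=2^{O_D(r)}n^{O(r/D)}.
\]

For a small component, consider the values its parameter takes on the candidates that remain just after the signs are revealed. Reveal whether the true value is among the two least or the two greatest of these. If it is, there are at most four choices. It remains to show that otherwise the points $C\subseteq N$ of the component form a $j$-free set, for then the remaining factors $O(Q)$ number at most~$h$.

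In that case there are candidates $N^-$ and $N^+$ whose parameters are, respectively, smaller and larger than that of $N$ by at least two. Let $C^-$ and $C^+$ be their points with labels in the component. By~\eqref{eq-disp}, in each cluster of the component we meet $C^-$, $C$ and $C^+$ in this order when going in direction $\epsilon$, with gaps of at least $Q^{j-1}/2$. Call the smallest interval containing these points the \emph{hull} of the cluster.

Consider the isomorphisms
\[
\psi\colon Y\sm N^+\to Y\sm N^-\qquad\text{and}\qquad\vartheta\colon Y\sm N^+\to Y\sm N.
\]
The $|C|$ orbits of $\psi$ that start in $C^-$ fill all the hulls, and each of them runs through one hull of positions and one hull of values. In a hull, $\psi$ is the translation by $\epsilon s$ between $C^-$ and $C^+$. The points of a hull fixed by $\vartheta$ are exactly those that come before the first point of~$C$.

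Let $z(l,0)$ be the first point of the $l$th orbit that is not fixed by $\vartheta$. In each hull these points occupy $s$ consecutive places, beginning at the first point of $C$. So the points $z(l,i)=\psi^i(z(l,0))$ with $|i|\le2w$ form a track, whose classes are the clusters. It meets $N$ exactly in $C$, and $C$ lies in slices $0,\dots,w$. Recentring the track at any point of $C$ shows that $C$ is $j$-free.
\end{proof}

We return to histories. For $t\ge2$, choose a rule as in (H2) for each $x\in A_t$. Let $Z_t$ be the union of the strips of these rules, and put $X_t=S_t\cap Z_t$. Merging overlapping strips of the same direction gives the vertical and horizontal strips of $Z_t$. There are at most $2r_t$ of them, since each meets $A_{t-1}\cup A_t$. Every point of $X_t$ is moved by one of the rules, so it lies in both a vertical and a horizontal strip of~$Z_t$.

\begin{lemma}\label{lem-pattern}
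The region $Z_t$ and the pattern of $X_t$ can be described by $O(r_t)$ integers between $0$ and~$n$.
\end{lemma}

\begin{proof}
Only the pattern needs an argument. Put $R=A_{t-1}\cup A_t$, and regard the strips of the chosen rules as subsets of $S_{t-2}$.

Cover the union of the vertical strips greedily. Take its leftmost uncovered point, select a strip that contains this point and reaches farthest to the right, and call the newly covered points a \emph{piece}. Every vertical strip of a chosen rule meets at most two pieces, and every point lies in at most two selected strips. Do the same horizontally.

A selected strip $V$ is a union of at most $|V\cap R|$ orbits of its rule. Record $|V|$, and the positions and values in $V$ of the first and last points of these orbits. The rule maps the points that are not last onto the points that are not first, preserving both orders. So its action on positions and on values is known, and iteration recovers the pattern of~$V$. Record also which points of $V$ are in $R$, and where its piece begins. With $O(|R|)$ integers in all, we now know the pattern of $X_t$ within every piece.

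An orbit in a selected vertical strip meets at most two horizontal pieces. So only $O(|R|)$ intersections of a vertical and a horizontal piece meet $X_t$. Record them, with their numbers of points. These numbers tell us which points of each piece lie in each intersection, and the two descriptions of an intersection are matched from left to right. This determines both orders on~$X_t$.
\end{proof}

We cannot afford to describe every $X_t$, so we select a set $\cU$ of steps. Going from $t=k$ down to $t=2$, put $t$ into $\cU$ if at least $Dr_t$ points of $X_t$ lie in no $X_u$ with $u\in\cU$ and $u>t$. No point is counted twice, so
\begin{equation}\label{eq-U}
\sum_{u\in\cU}r_u\le n/D.
\end{equation}

\begin{claim}\label{cla-search}
Given $\cU$ and the sets $X_u\subseteq\pi$ for $u\in\cU$, there are at most $2^{O_D(n)}$ histories.
\end{claim}

\begin{proof}
Fix $A_1$ and the sizes of all the steps, in at most $4^n$ ways. Suppose that $A_1,\dots,A_{t-1}$ are known. Then so is the set $G$ of points of $S_{t-2}$ that lie in no $X_u$ with $u\in\cU$ and $u\ge t$. It contains $A_{t-1}\cup A_t$, and $|G\cap Z_t|\le(D+1)r_t$ by the choice of~$\cU$.

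Call two points of $G$ neighbours if their positions or their values in $G$ are consecutive. The strips of a chosen rule meet $A_{t-1}$, and they are connected through the last points of orbits, which lie in $G$. So every point of $A_t$ can be reached from $A_{t-1}$ by a path of neighbours inside $G\cap Z_t$.

Search from $A_{t-1}$. For each point reached, ask whether it lies in $A_t$, in $Z_t\sm A_t$, or outside $Z_t$, and continue only from points of $Z_t$. The $O(Dr_t)$ answers determine~$A_t$.
\end{proof}

We recover the sets $X_u$ in increasing order of $u\in\cU$. Define
\[
Y_u=(\pi\cap Z_u)\sm\bigcup_{v\in\cU,\ v<u}N_v,\qquad N_u=Y_u\sm S_u.
\]
The sets $N_u$ are pairwise disjoint, and $Y_u\sm N_u=X_u$.

To apply Lemma~\ref{lem-count}, we cut $Y_u$ by lines. Each $v\in\cU$ \emph{creates} the boundary lines of the strips of $Z_v$, and the two lines through each point of $N_v$. We cut $Y_u$ by the boundary lines of the strips of $Z_u$. We also cut it by each line created at some $v<u$ for which $u$ is the first element of $\cU$ after $v$ such that a strip of $Z_u$ contains the line. A line is used at most twice, so the total number of lines over all $u$ is $O(n)$.

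\begin{claim}\label{cla-old}
Let $C$ be a $j$-free subset of $N_u$, and take one of its tracks in $Y_u$. There is some $v<u$ in $\cU\cup\{0\}$ such that it is also a track in~$S_v$.
\end{claim}

\begin{proof}
Every lane contains a point of $X_u$, since $|C|\le D<Q$. So the column $G$ containing a given $x$-class lies in a vertical strip of $Z_u$. Let $v<u$ be the last element of $\cU$ such that a vertical strip of $Z_v$ meets $G$, or $0$ if there is none. Call $v$ the \emph{age} of~$G$.

No line created at a time in $[v,u)$ lies inside $G$, for it would have been used to cut $Y_u$. Hence, if $v>0$, a vertical strip of $Z_v$ contains $G$. For the same reason, $G$ meets no $N_{v'}$ with $v\le v'<u$. It follows that $Y_u\cap G=S_v\cap G$. The same holds for rows.

Now take the column and the row of one lane, and a point $z\in X_u$ of that lane. If the column has age $v>0$, then $z\in X_v$. So $z$ lies in a horizontal strip of $Z_v$, and the row has age at least $v$. By symmetry the two ages are equal. As the lanes are connected, all columns and rows of the track have the same age $v$, and $Y_u$ agrees with $S_v$ on all of them.
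\end{proof}

\begin{claim}\label{cla-free}
For every $j$ we have $\sum_{u\in\cU}\nu_j(N_u)\le n/2+n/D$. If $Q^{j-3}\ge\sqrt n$, then the sum is at most $n/D+o(n)$.
\end{claim}

\begin{proof}
Take a largest family of disjoint $j$-free sets in each $N_u$. From each of these sets $C$ pick a point $x$ that is deleted earliest, say $x\in A_t$, and take its track. With $v$ as in Claim~\ref{cla-old}, we have $v<t\le u$. All points of the track outside $C$ belong to $S_u$. So the track is a track in each of $S_v,\dots,S_{t-1}$.

Suppose that $|C|=1$. Then the track has one lane, and the left neighbour $p$ of $x$ can be moved onto $x$. By (H1), $p\in A_t\cup A_{t+1}$. Since $p\in S_u$, this forces $t=u$. By~\eqref{eq-U} there are at most $n/D$ such sets. There are at most $n/2$ sets with $|C|\ge2$, which proves the first statement.

Now suppose that the radius $F=Q^{j-2}$ is at least $Q\sqrt n$. By~\eqref{eq-U}, at most $n/D$ of the sets have $t=v+1$ with $v\in\cU$. For each of the others, either $t=1$, or $t\ge v+2$ and Lemma~\ref{lem-track} gives $r_t>F/10\ge\sqrt n$. This leaves at most $3\sqrt n+1$ values of~$t$.

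For a given $t$, none of the picked points lies in the track of another. So their positions in $S_{t-1}$ differ by at least $F$, and there are at most $n/F+1$ of them. Finally, $(3\sqrt n+1)(n/F+1)=o(n)$.
\end{proof}

We can now count histories. First choose $\cU$, in at most $2^n$ ways. For each $u\in\cU$ choose the region $Z_u$, the pattern of $X_u$, and the number $h_u=\sum_j\nu_j(N_u)$. By Lemma~\ref{lem-pattern} and~\eqref{eq-U}, there are $n^{O(n/D)}$ ways to do so.

Next choose the sets $N_u$ in increasing order of $u$. At each step $Y_u$ and its lines are known, so Lemma~\ref{lem-count} applies. The sizes of the sets $N_u$ and the numbers of lines sum to $O(n)$, and can be fixed in advance in $2^{O(n)}$ ways. Hence the total number of choices is at most
\[
2^{O_D(n)}\,n^{O(n/D)}\,Q^{\sum h_u}.
\]
At most $1+\log_Q\sqrt n$ of the indices $j\ge3$ satisfy $Q^{j-3}<\sqrt n$. So Claim~\ref{cla-free} gives
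\[
\sum_{u\in\cU}h_u\le\frac n2\bigl(1+\log_Q\sqrt n\bigr)+J\Bigl(\frac nD+o(n)\Bigr),
\qquad\text{whence}\qquad Q^{\sum h_u}\le n^{n/4+O(n/D)}.
\]
The sets $X_u$ are now known. By Claim~\ref{cla-search} and Lemma~\ref{lem-expand},
\[
|\mu(\sigma,\pi)|\le2^{O_D(n)}\,n^{n/4+O(n/D)}.
\]
As $D$ is arbitrary, this proves Proposition~\ref{pro-upper}, and with it Theorem~\ref{thm-main}.

\section{Concluding remarks, conjectures and open problems}\label{sec-last}

Proposition~\ref{pro-upper} holds for every interval, but the lower ends of the intervals behind Proposition~\ref{pro-lower} grow with $n$. We have therefore not improved Marchant's lower bound for $\mu(1,\pi)$. Our permutations contain long monotone segments of consecutive values, and such a segment of length three already forces $\mu(1,\pi)=0$ by a result of Smith~\cite{smith1}. Further obstructions of this kind were found by Brignall, Jel\'inek, Kyn\v{c}l and Marchant~\cite{bjkm}. We nevertheless expect Corollary~\ref{cor-principal} to be sharp.

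\begin{conjecture}
The maximum of $|\mu(1,\pi)|$ over permutations of length $n$ is $n^{n/4+o(n)}$.
\end{conjecture}

Each of our proofs reaches the exponent $1/4$ only as an auxiliary parameter tends to infinity, so neither identifies the next term.

\begin{question}
Is $\log\mm(n)=\frac14n\log n+O(n)$?
\end{question}

Finally, $\mu(\sigma,\pi)$ is the reduced Euler characteristic of the order complex of the open interval between $\sigma$ and $\pi$. So Proposition~\ref{pro-lower} gives intervals whose Betti numbers sum to at least $n^{n/4-o(n)}$.

\begin{question}
Is the sum of the Betti numbers of every interval with $|\pi|=n$ at most $n^{n/4+o(n)}$?
\end{question}

\end{document}
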